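\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}

\begin{document}

\begin{center}
{\Large\bf The kinetic limit of coagulating planar Brownian particles with arbitrary coagulation propensities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $N$ planar Brownian particles that carry masses and merge at distances of order $\e$, with $N$ proportional to $|\log\e|$. We show that every limit of the particle densities is a mass-conserving solution of Smoluchowski's equation, for all coagulation propensities and all initial densities of finite mass, provided that the diffusion rate grows subexponentially with the mass. If the initial mass density lies in some $L^p$ with $p>1$, the solution is unique and the whole sequence converges; an extra moment is assumed only when the diffusion rate grows faster than $e^{C\sqrt n}$. Examples show that neither exponential growth nor $p=1$ can be allowed.
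\end{abstract}

\section{Introduction}

Particles suspended in a fluid wander under the impacts of the surrounding molecules, and two of them may stick together when they meet. For a dilute suspension, Smoluchowski's theory predicts that the density $f_n(x,t)$ of particles of mass $n\in\N$ solves
\begin{equation}\label{pde}
\partial_tf_n=d(n)\Delta f_n+Q_n^+(f)-Q_n^-(f),
\end{equation}
where
\[
Q_n^+(f)=\frac12\sum_{m=1}^{n-1}\beta(m,n-m)f_mf_{n-m},\qquad
Q_n^-(f)=f_n\sum_{m=1}^\infty\beta(n,m)f_m .
\]
Hammond and Rezakhanlou derived this system from a model of coagulating Brownian particles, in dimension at least three \cite{HR3} and in the plane \cite{HR}. Their planar theorem ties the coagulation propensities to the diffusion rates by a monotonicity condition, requires bounds on several potentials of the initial densities, and gives convergence only along subsequences. One would like to know that, for all parameters and all data of finite mass, the particle densities converge to a unique solution of \eqref{pde}. We prove this statement under mild restrictions on the growth of $d$ and the integrability of the data, and we show that restrictions of both kinds are necessary.

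We first fix the notion of solution. Let $h_n$ be finite measures on $\R^2$; they will nearly always be functions. A \emph{weak solution} with data $h$ is a sequence of functions $f_n\ge0$, lying in $L^\infty(0,T;L^1(\R^2))$ for each $T$, such that $Q_n^\pm(f)$ are locally integrable on $\R^2\times[0,\infty)$ and
\[
\int J(x,0)\,h_n(dx)+\iint\big[f_n(\partial_t+d(n)\Delta)J+Q_nJ\big]\,dx\,dt=0,\qquad Q_n=Q_n^+-Q_n^-,
\]
for all $J\in C_c^\infty(\R^2\times[0,\infty))$. Since $Q_n^+\le\sum_{m<n}Q_m^-$, testing against cut-off functions shows, by induction on $n$, that $Q_n^\pm\in L^1(\R^2\times(0,T))$. Writing $p_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$, we thus have
\begin{equation}\label{mild}
f_n(t)=p_{d(n)t}*h_n+\int_0^tp_{d(n)(t-s)}*Q_n(s)\,ds,
\end{equation}
and $f_n\in C([0,\infty);L^1)$ if $h_n\in L^1$. Since $\sum_{n\le K}nQ_n\le0$ for each $K$, the mass $\sum_nn\|f_n(t)\|_1$ is non-increasing. The solution \emph{conserves mass} if this quantity is constant.

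The microscopic model is that of \cite{HR}. Its parameters are a function $d:\N\to(0,\infty)$, a symmetric function $\alpha:\N^2\to[0,\infty)$, and a H\"older continuous probability density $V$ supported in $\{|x|\le R_0\}$. We put
\[
L=|\log\e|,\qquad V^\e(x)=\e^{-2}V(x/\e).
\]
A configuration $q$ is a finite family of particles, with positions $x_i\in\R^2$ and masses $m_i\in\N$. The generator of the dynamics is
\begin{align*}
\mathbb LF(q)=\sum_id(m_i)\Delta_{x_i}F(q)
&+\frac1{2L}\sum_{i\ne j}\alpha(m_i,m_j)V^\e(x_i-x_j)\\
&\quad\times\Big[\frac{m_iF(S^1_{ij}q)+m_jF(S^2_{ij}q)}{m_i+m_j}-F(q)\Big].
\end{align*}
Here $S^1_{ij}$ and $S^2_{ij}$ replace $i$ and $j$ by one particle of mass $m_i+m_j$, placed at $x_i$ and at $x_j$ respectively. We call such an event a collision. Only the even part of $V$ matters, so we take $V$ even.

The initial data are measurable functions $h_n\ge0$, not all zero, with
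\begin{equation}\label{mass}
k:=\sum_nnh_n\in L^1(\R^2).
\end{equation}
Let $Z=\sum_n\|h_n\|_1$ and define $\e$ by $N=ZL$. The $N$ initial particles are independent, each with density $h_n(x)/Z$ on $\R^2\times\N$. The empirical measures are
\[
g_n(dx,t)=L^{-1}\sum_{i:\,m_i=n}\delta_{x_i(t)}(dx),\qquad g(t)=\sum_ng_n(\cdot,t)\otimes\delta_n .
\]
Let $\mathcal M$ be the compact space of measures on $\R^2\times\N$ of total mass at most $Z$, with the vague topology, and let $\mathcal P_N$ be the law of $g$ on the Skorokhod space $D([0,\infty);\mathcal M)$. The macroscopic propensities found in \cite{HR} are
\begin{equation}\label{beta}
\beta(n,m)=\frac{2\pi(d(n)+d(m))\,\alpha(n,m)}{2\pi(d(n)+d(m))+\alpha(n,m)} .
\end{equation}
As $\alpha$ varies, $\beta$ ranges over all symmetric kernels with
\begin{equation}\label{cap}
0\le\beta(n,m)<2\pi(d(n)+d(m)).
\end{equation}

Our first result identifies the limit points.

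\begin{theorem}\label{main}
Assume \eqref{mass} and at least one of the conditions
\begin{itemize}
\item[\rm(A)] $\limsup_{n\to\infty}n^{-1}\log d(n)\le0$;
\item[\rm(B)] $\lim_{m\to\infty}\beta(n,m)/m=0$ for each $n$.
\end{itemize}
Then $\{\mathcal P_N\}$ is tight. Each limit point is carried by continuous paths of the form $\sum_nf_n(x,t)\,dx\otimes\delta_n$, where $f$ is a weak solution of \eqref{pde} with data $h$ and kernel \eqref{beta}. Under {\rm(A)}, $f$ almost surely conserves mass.
\end{theorem}

The second result removes the subsequences. Like (A), it makes no demand on $\alpha$, and it requires neither monotonicity of $d$ nor a lower bound on $d$.

\begin{theorem}\label{unique}
Let $\psi:[0,\infty)\to[1,\infty)$ be concave, with $\psi(n)=o(n)$ and $d(n)\le e^{\psi(n)}$. Suppose that $k\in L^1\cap L^p$ for some $p>1$, and that
\begin{equation}\label{moment}
\sum_n\psi(n)^2\|h_n\|_1<\infty .
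\end{equation}
Then, for every $\alpha$, the system \eqref{pde} has exactly one weak solution with data $h$, and this solution conserves mass.
\end{theorem}

If $d(n)\le e^{C\sqrt n}$, and in particular if $d$ is bounded, we may take $\psi(n)=1+C\sqrt n$, and \eqref{moment} is then a consequence of \eqref{mass}. For any $d$ satisfying (A), a finite second moment suffices.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{unique}, let $f$ be the weak solution. For each $T$, and each continuous $J:\R^2\times\N\to\R$ with $|J(x,n)|\le Cn$,
\[
\lim_{N\to\infty}\E\sup_{t\le T}\Big|\int J\,dg(t)-\sum_n\int J(x,n)f_n(x,t)\,dx\Big|=0 .
\]
\end{cor}

The third result shows that subexponential growth and the range $p>1$ are sharp.

\begin{theorem}\label{sharp}
{\rm(i)} Suppose that $\liminf_nn^{-1}\log d(n)>0$. There are $\alpha$ and $h_1\in C_c^\infty(\R^2)$ such that, with $h_n=0$ for $n\ge2$, the system \eqref{pde} has no weak solution on any time interval $[0,T)$.

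{\rm(ii)} Let $d\equiv1$. There are a bounded $\alpha$ and data satisfying \eqref{mass}, with each $h_n$ a multiple of a Gaussian density, such that $\{\mathcal P_N\}$ does not converge and \eqref{pde} has at least two mass-conserving weak solutions.
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item Theorem 1.1 of \cite{HR} assumes that $\alpha\le\gamma$, where
\[
n_2\gamma(n_1,n_2+n_3)\max\big\{1,[d(n_2+n_3)/d(n_2)]^3\big\}\le(n_2+n_3)\gamma(n_1,n_2).
\]
The choice $n_2=1$ gives $\alpha(n,m)\le C_nm\,d(m)^{-3}$. With $\beta\le\alpha$ and \eqref{cap}, this yields $\beta(n,m)\le C_nm^{1/4}$. So case (B) alone contains that theorem. Condition (B) is the one under which Lauren\c cot and Mischler \cite{LM} construct weak solutions. Case (A) goes well beyond it, and includes for example $d(n)=n^2$, $\beta(n,m)=n^2+m^2$.
\item Under (A), none of our estimates depends on $\alpha$. Theorem \ref{main} under (A) and Corollary \ref{cor} therefore hold, with the same proofs, if $\alpha$ depends on $N$ and converges pointwise in $[0,\infty]$. Where the limit is infinite, $\beta$ takes the hard-core value $2\pi(d(n)+d(m))$.
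\item We do not know whether \eqref{moment} can be dropped when $\log d(n)$ grows faster than $\sqrt n$. Nor do we classify the oscillating sequences $d$ that satisfy neither (A) nor the hypothesis of Theorem \ref{sharp}(i).
\end{itemize}

As in \cite{HR}, the derivation rests on a Stosszahlansatz, which expresses the frequency of collisions through a product of smoothed densities. Let $\nu_{n,m}$ be the measure on $\R^2\times[0,\infty)$ that has an atom of size $L^{-1}$ at $(x_i,t)$ whenever an ordered pair $(i,j)$ with masses $(n,m)$ collides at time $t$. Fix a smooth radial probability density $\eta$ supported in the unit disc, and put $\eta^\delta=\delta^{-2}\eta(\cdot/\delta)$.

\begin{prop}\label{sz}
Let $d$ and $\alpha$ be arbitrary, and start from any configuration of at most $ZL$ particles. For $n,m\in\N$, $\delta\in(0,1)$ and $J\in C_c^\infty(\R^2\times(0,\infty))$, set
\[
B_\delta=\int_0^\infty dt\iint J(x,t)\,\eta^\delta(x-y)\,g_n(dx,t)\,g_m(dy,t).
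\]
Then, for all small $\e$,
\[
\E\Big|\int J\,d\nu_{n,m}-\beta(n,m)B_\delta\Big|\le C\delta+C_\delta L^{-1/2},
\]
with constants that depend neither on $\alpha$ nor on the initial configuration.
\end{prop}

The proposition needs no hypothesis because a particle of given mass has boundedly many ancestors. An induction on the ancestry (Lemma \ref{corr}) shows that such particles are spread out relative to the rest of the system, however the rest behaves. Conditions (A) and (B) serve only to control heavy particles. Under (A), we use that the chance of two given initial particles being joined is governed by the \emph{logarithm} of the distance that they travel.

The first derivations of this kind, for a constant diffusion rate, are due to Lang and Nguyen \cite{LN} and, for annihilating spheres, to Sznitman \cite{Sz}. Continuous masses in dimension at least three are treated in \cite{YRH}. The survey \cite{Ha} gives probabilistic proofs of estimates from \cite{HR3}. Earlier uniqueness theorems for \eqref{pde} assume that $d$ is non-increasing and has a polynomial lower bound \cite{HRm,N2}; the bounds of \cite{R} replace monotonicity by control of the total increase of $d$. Recently Bouton \cite{Bo} obtained unique classical solutions in bounded planar domains, for smooth data with all moments, when $d$ lies between two positive constants. These results admit some kernels that violate \eqref{cap}, and so are not contained in Theorem \ref{unique}, but such kernels do not arise from the planar model.

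We borrow several ideas. Proving the Stosszahlansatz through a two-particle functional is the method of \cite{HR3,HR}. The energy inequality of Section \ref{secpot} develops one from \cite{HRm}, where the tracer particle of Section \ref{secex} is also found. The weighted $L^1$ comparison of two solutions goes back to Ball and Carr \cite{BC}. Theorem \ref{sharp}(i) is a spatial relative of instantaneous gelation \cite{CdC}. Theorem \ref{sharp}(ii) adapts Norris's homogeneous example \cite{N1} of an infinite chain of species, each consuming the previous one. The unbounded rates of that example are replaced here by concentration of the data.

Section \ref{secsz} proves Proposition \ref{sz}. Sections \ref{seclim}, \ref{secpot} and \ref{secex} prove the three theorems in turn.

\section{Proving the Stosszahlansatz}\label{secsz}

In this section the initial configuration is deterministic, with $N\le ZL$ particles and total mass $\mm$, and $\e$ is small. No constant depends on $\alpha$, on $\e$ or on this configuration. The results pass to random initial configurations by conditioning.

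We label the initial particles $1,\dots,N$, and name every particle by the set of labels from which it is formed. A particle thus has a fixed mass and is alive on an interval of time. There are fewer than $N$ collisions, and fewer than $2N$ particles ever exist.

Fix $n,m,\delta,J$ as in Proposition \ref{sz}, with $J$ supported in $\R^2\times(s_0,T)$, $s_0>0$. Write $D=d(n)+d(m)$, and define
\[
\Gamma(x)=\frac1{2\pi}\int\log^+\frac{|y|}{|x|}\,\eta(y)\,dy,\qquad v=\Gamma(\cdot/\delta)*V^\e .
\]
By Newton's theorem $2\pi\Gamma=\eta*\log|\cdot|-\log|\cdot|$. Since $V$ is H\"older continuous, $v$ is an even, non-negative, compactly supported $C^2$ function, and
\begin{equation}\label{lapv}
\Delta v=\eta^\delta*V^\e-V^\e .
\end{equation}
Let $\sum^*$ denote the sum over ordered pairs $(i,j)$ of distinct living particles with masses $(n,m)$, and set
\[
X(t)=L^{-2}\sum\nolimits^*v(x_i-x_j)J(x_i,t).
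\]
As $X(0)=X(T)=0$, It\^o's formula and \eqref{lapv} give
\begin{equation}\label{ito}
0=D(H_1-H_2)+H_3-G_1+G_2+M_1,
\end{equation}
where
\begin{align*}
H_1&=L^{-2}\int_0^T\sum\nolimits^*(\eta^\delta*V^\e)(x_i-x_j)J(x_i,t)\,dt,\\
H_2&=L^{-2}\int_0^T\sum\nolimits^*V^\e(x_i-x_j)J(x_i,t)\,dt,\\
H_3&=L^{-2}\int_0^T\sum\nolimits^*\big[v(x_i-x_j)(\partial_t+d(n)\Delta)J(x_i,t)\\
&\hspace{4cm}+2d(n)\nabla v(x_i-x_j)\cdot\nabla J(x_i,t)\big]dt .
\end{align*}
The term $G_1$ is the total of the summands of $X$ that are lost because $i$ and $j$ collide with each other. The term $G_2$ collects the rest of the jumps of $X$, and $M_1$ is the Brownian stochastic integral. We also put
\[
M_2=\int J\,d\nu_{n,m}-\alpha(n,m)H_2 .
\]
We shall prove that
\begin{gather}
|H_1-B_\delta|+\Big|G_1-\frac1{2\pi}\int J\,d\nu_{n,m}\Big|\le C_\delta L^{-1},\label{est1}\\
\E|H_3|+\E|G_2|\le C\delta,\label{est2}\\
\E M_1^2+\E M_2^2\le C_\delta L^{-1}.\label{est3}
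\end{gather}

\subsection{Lemmas bounding correlations}

We often use the following comparison, which we call \emph{decoupling}. At a stopping time, divide the particles into groups. In the decoupled process the groups evolve independently, each with generator $\mathbb L$. Until the first collision between different groups, the true process has the law of the decoupled process killed at the total rate of such collisions. Ignoring the killing can only increase the expectation of a non-negative functional.

The first lemma is the classical bound on the area of a Wiener sausage; compare \cite{Sp}.

\begin{lemma}\label{saus}
Let $B$ be a planar Brownian motion with generator $\Delta$, started at $0$. For $a>r^2$,
\[
\int_{\R^2}\PP\Big(\min_{t\le a}|x+B_t|\le r\Big)dx\le\frac{Ca}{\log(a/r^2)} .
\]
\end{lemma}

\pf{Proof.} If $|y|\le r$ and $t\ge r^2$, then $\PP(|y+B_t|\le r)\ge r^2/(4et)$. So, given that $x+B$ meets the disc of radius $r$ by time $a$, its expected time there up to $2a$ is at least $r^2\log(a/r^2)/(4e)$. The unconditional expected time has integral $2a\pi r^2$ over $x$. \qed

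Let $\bn=(n_1,\dots,n_r)\in\N^r$. An \emph{$\bn$-tuple} is a sequence $\bi=(i_1,\dots,i_r)$ of disjoint names with these masses. When all its members are alive, $x_\bi\in\R^{2r}$ denotes their positions and $q\setminus\bi$ the configuration of the other particles. Let $\sigma_\bi(s)\in[s,\infty]$ be the first time $t\ge s$ at which all the members are alive. For a measurable function $u(x,q,t)\ge0$, put
\[
\|u\|=\sup_{q,t}\int_{\R^{2r}}u(x,q,t)\,dx,
\]
where $q$ ranges over configurations with at most $N$ particles and mass at most $\mm$.

\begin{lemma}\label{corr}
Let $0<s_0\le s\le T$. There is a constant $C=C(\bn,d,V,Z,s_0,T)$ such that, with $\sigma_\bi=\sigma_\bi(s)$,
\[
\E\sum_{\bi}\one\{\sigma_\bi\le T\}\,u\big(x_\bi(\sigma_\bi),q(\sigma_\bi)\setminus\bi,\sigma_\bi\big)\le CL^r\|u\|,
\]
the sum being over all $\bn$-tuples.
\end{lemma}

\pf{Proof.} We use induction on $n_1+\dots+n_r-r$, for all $s_0$ at once.

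Consider first the tuples whose members are all alive at time $s/2$. There are at most $N^r$ of them, and those that contribute have $\sigma_\bi=s$. Decouple at time $s/2$, with each member in a group of its own and the other particles in one further group. Then $x_\bi(s)$ is independent of the other particles and has density at most $\prod_a(2\pi d(n_a)s)^{-1}$. So these tuples contribute at most $CL^r\|u\|$. If every $n_a$ equals $1$, no other tuples contribute, and this starts the induction.

In any other contributing tuple, the youngest member $i_a$ is born at a time $\zeta\in(s/2,T]$, and $\sigma_\bi=\zeta\vee s$. Replace $i_a$ by its two parents, in some fixed order. This gives an $\bn'$-tuple $\bj$ with $\sigma_\bj(s/2)<\zeta$, where $\bn'$ has $r+1$ entries and the same sum as $\bn$. There are finitely many choices of $(a,\bn')$, and we fix one. Then $\bj$ determines $\bi$.

Between the times $\sigma_\bj(s/2)$ and $\zeta\vee s$, the members of $\bj$ and $\bi$ take part in no collision except that of the two parents. Decouple at time $\sigma_\bj(s/2)$. The two parents form one group, each other member of $\bj$ is alone, and the remaining particles form the last group. The conditional contribution of $\bj$ is at most $u'(x_\bj,q\setminus\bj,t)$, evaluated at $t=\sigma_\bj(s/2)$, where
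\[
u'(y,q,t)=\E^{\rm dec}_{y,q,t}\Big[u\big(x_\bi(\zeta\vee s),q(\zeta\vee s),\zeta\vee s\big);\ \zeta\le T\Big].
\]
Here the decoupled process starts at time $t$, the collision time of the parents is $\zeta$, and $q(\cdot)$ is the last group.

Use coordinates $y=(x,z)$, where $z\in\R^2$ is the displacement between the parents and $x\in\R^{2r}$ lists the positions of the first parent and of the other members. Then $x_\bi(\zeta\vee s)=x+\Xi$, and the joint law of $(\Xi,\zeta,q(\cdot))$ does not depend on $x$. Integrating over $x$ first, we find that
\[
\int u'(y,q,t)\,dy\le\|u\|\int\PP^{\rm dec}_z(\zeta\le T)\,dz\le CL^{-1}\|u\| .
\]
The last inequality is Lemma \ref{saus}, since the parents must come within distance $R_0\e$. The induction hypothesis for $\bn'$ and $s/2$ bounds the total contribution by $CL^{r+1}\|u'\|\le CL^r\|u\|$. \qed

\begin{lemma}\label{cons}
{\rm(i)} For $t\in[s_0,T]$ and $\phi\ge0$ on $\R^{2r}$, we have $\E\sum_\bi\phi(x_\bi(t))\le CL^r\|\phi\|_1$, where the sum is over the $\bn$-tuples alive at time $t$.

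{\rm(ii)} Let $\phi\ge0$ on $\R^2$ and $l\in\N$. For a collision between particles at $y$ and $y'$, sum $\phi(x_j-y)+\phi(x_j-y')$ over the particles $j$ of mass $l$ that are alive and not involved. The total over all collisions in $(s_0,T]$ has expectation at most $CL^2\|\phi\|_1$.
\end{lemma}

\pf{Proof.} For (i), take $s=t$ and $u=\phi$ in Lemma \ref{corr}. For (ii), decouple $j$ from the other particles at time $\sigma_j(s_0)$. Let $u(x,q,t)$ be the expected contribution of $j$ up to time $T$ in the decoupled process started from $(x,q)$ at time $t$. The other particles have at most $N$ collisions, so integration over $x$ gives $\|u\|\le2N\|\phi\|_1$. Now apply Lemma \ref{corr} with $r=1$. \qed

\subsection{Bounds on the function $v$}

\begin{lemma}\label{vb}
We have $\|v\|_1\le C\delta^2$, $\|\nabla v\|_1\le C\delta$ and $\|v\|_2^2+\|\nabla v\|_2^2\le C_\delta L$. Moreover, $|v(x)-L/2\pi|\le C_\delta$ for $|x|\le R_0\e$.
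\end{lemma}

\pf{Proof.} The function $\Gamma$ vanishes outside the unit disc. Inside it, $\Gamma(x)=-\frac1{2\pi}\log|x|+O(1)$ and $|\nabla\Gamma(x)|\le C/|x|$. Scaling gives the bounds on $\|v\|_1$, $\|\nabla v\|_1$ and $\|v\|_2$. For $|x|\le R_0\e$ and $2R_0\e\le\delta$,
\[
2\pi v(x)=\log(\delta/\e)-\int\log|x/\e-y|\,V(y)\,dy+O(1),
\]
and the integral is bounded. Finally, \eqref{lapv} gives $\|\nabla v\|_2^2=-\int v\Delta v\le\int vV^\e\le C_\delta L$. \qed

\subsection{Estimating the terms}

The quantities $H_1$ and $B_\delta$ differ by the replacement of $\eta^\delta*V^\e$ with $\eta^\delta$, which costs $C_\delta\e$, and by at most $N$ diagonal terms, each at most $C_\delta L^{-2}$. When $i$ and $j$ collide, $|x_i-x_j|\le R_0\e$. By Lemma \ref{vb}, their contribution to $G_1$ is then within $C_\delta L^{-2}$ of $(2\pi L)^{-1}J(x_i,t)$. Since there are fewer than $N$ collisions, \eqref{est1} follows.

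Lemma \ref{cons}(i) with $r=2$ gives $\E|H_3|\le C(\|v\|_1+\|\nabla v\|_1)\le C\delta$.

Consider a collision of particles at $y$ and $y'$. Each summand that it contributes to $G_2$ is indexed by one of the two old particles or the new one, together with a particle $j$ of mass $n$ or $m$ that is not involved. There are at most six such summands for each $j$, and each is bounded by $CL^{-2}[v(x_j-y)+v(x_j-y')]$. Lemma \ref{cons}(ii) gives $\E|G_2|\le C\|v\|_1\le C\delta^2$. This proves \eqref{est2}.

\subsection{The martingale terms}

Put $\phi=v+|\nabla v|$. The gradient $\nabla_{x_i}X$ vanishes unless $m_i\in\{n,m\}$, $t\in[s_0,T]$ and $x_i$ lies in a fixed compact set. It satisfies
\[
|\nabla_{x_i}X|\le CL^{-2}\sum_{j\ne i:\ m_j\in\{n,m\}}\phi(x_i-x_j).
\]
We expand the square and use Lemma \ref{cons}(i) with $r=3$ and $r=2$:
\[
\E M_1^2=2\,\E\int_0^T\sum_id(m_i)|\nabla_{x_i}X|^2dt\le CL^{-4}\big(L^3\|\phi\|_1^2+L^2\|\phi\|_2^2\big)\le C_\delta L^{-1}.
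\]
The variable $M_2$ is the final value of a compensated jump martingale. This martingale has fewer than $N$ jumps, each at most $2\|J\|_\infty/L$ in size. Hence $\E M_2^2\le C/L$, and \eqref{est3} is proved.

\subsection{Combining the estimates}

Write $I=\int J\,d\nu_{n,m}$ and $\alpha=\alpha(n,m)$. By \eqref{ito}--\eqref{est3},
\[
DH_2+\frac I{2\pi}=DB_\delta+R,\qquad \E|R|\le C\delta+C_\delta L^{-1/2}.
\]
Multiply by $\alpha$ and substitute $\alpha H_2=I-M_2$. This gives
\[
\Big|I-\frac{\alpha D}{D+\alpha/2\pi}B_\delta\Big|=\frac{|\alpha R+DM_2|}{D+\alpha/2\pi}\le2\pi|R|+|M_2| .
\]
The coefficient of $B_\delta$ is $\beta(n,m)$, so Proposition \ref{sz} is proved. \qed

\section{Heavy particles and the kinetic limit}\label{seclim}

Proposition \ref{sz} concerns positive times and fixed masses. To deal with the other collisions, let $\cC(t)$ be the number of collisions up to time $t$. Let $\cC_{n,M}(t)$ be the number of these in which a particle of mass $n$ meets one of mass greater than $M$. We need the two conditions
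\begin{gather}
\lim_{t\downarrow0}\limsup_{N\to\infty}L^{-1}\E\,\cC(t)=0,\label{E1}\\
\lim_{M\to\infty}\limsup_{N\to\infty}L^{-1}\E\,\cC_{n,M}(T)=0\quad\text{for all }n,T.\label{E2}
\end{gather}

\begin{theorem}\label{limit}
Fix $d,\alpha,V$ and let $\e\to0$. Take any random initial configurations of at most $ZL$ particles such that each $g_n(\cdot,0)$ converges vaguely, in probability, to a non-random measure $h_n$. If \eqref{E1} and \eqref{E2} hold, then the laws of $g$ are tight, and their limit points are carried by continuous paths whose densities at positive times form a weak solution with data $h$.
\end{theorem}

For a label $a$, let $x_a(t)$ and $m_a(t)$ be the position and mass of the particle that contains $a$ at time $t$. Write $\xi_a=x_a(0)$ and $\mu_a=m_a(0)$.

\begin{theorem}\label{nogel}
In the setting of Theorem \ref{main}, assume {\rm(A)}. Then, for each $T$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}L^{-1}\E\sum_a\mu_a\one\{m_a(T)>M\}=0 .
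\]
\end{theorem}

\subsection{Passing to the limit}

\pf{Proof of Theorem \ref{limit}.} {\bf Step 1.} Let $\nu_n=\sum_m\nu_{n,m}$. For $J\in C_c^\infty(\R^2)$, It\^o's formula gives
\begin{align}
\int J\,dg_n(t)={}&\int J\,dg_n(0)+d(n)\int_0^t\!\!\int\Delta J\,dg_n(s)\,ds\nonumber\\
&+\int_{\R^2\times[0,t]}J\,d\Big(\frac12\sum_{m<n}\nu_{m,n-m}-\nu_n\Big)+{\rm Err}(t).\label{one}
\end{align}
The error consists of a martingale with quadratic variation $O(t/L)$ and a term $O(\e)$ due to the placement of new particles. It tends to zero locally uniformly, in probability.

The measures $g_n(dx,t)dt$, $\nu_{n,m}$ and $\nu_n$ give mass at most $Z(T+2)$ to $\R^2\times[0,T]$. So any subsequence has a further one along which they converge jointly in law, for the vague topology, to limits $\bar g_n$, $\bar\nu_{n,m}$ and $\bar\nu_n$. By Skorokhod's representation we may suppose that the convergence is almost sure. We may suppose the same of $g_n(0)$, and of the errors for a countable dense family of $J$. By \eqref{one}, $g_n(t)$ then converges vaguely at every $t$ that is not an atom of a time marginal of some $\bar\nu_m$, and so at all but countably many $t$.

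{\bf Step 2.} For $t\in[s_0,T]$, Lemma \ref{cons}(i) gives $\E(\int\phi\,dg_n(t))^2\le C\|\phi\|_1^2+C\|\phi\|_2^2/L$. By Minkowski's inequality,
\[
\E\Big(\int\phi\,d\bar g_n\Big)^2\le C\|\phi\|^2_{L^1(dx\,dt)}\qquad\text{for }\phi\in C_c(\R^2\times(s_0,T)).
\]
Apply this to the translates of a mollifier, integrate over a compact set of translations, and use Fatou's lemma. We find that, almost surely, $\bar g_n=f_n\,dx\,dt$ with $f_n\in L^2_{\rm loc}(\R^2\times(0,\infty))$ and $\|f_n(t)\|_1\le Z$. By Step 1, $g_n(t)\to f_n(x,t)dx$ for almost every $t$. Proposition \ref{sz} therefore yields
\[
\E\Big|\int J\,d\bar\nu_{n,m}-\beta(n,m)\iint Jf_n\,(\eta^\delta*f_m)\,dx\,dt\Big|\le C\delta
\]
for $J\in C_c^\infty(\R^2\times(0,\infty))$. Letting $\delta\to0$, we obtain $\bar\nu_{n,m}=\beta(n,m)f_nf_m\,dx\,dt$ on $\{t>0\}$.

{\bf Step 3.} By \eqref{E1}, $\bar\nu_n$ does not charge $\{t=0\}$. By \eqref{E2}, $\bar\nu_n=\sum_m\bar\nu_{n,m}$. Thus $\bar\nu_n=Q_n^-(f)\,dx\,dt$, and no time marginal has an atom. Monotone functions that converge to a continuous limit do so locally uniformly. Hence the right side of \eqref{one} converges locally uniformly in $t$, and $g$ converges locally uniformly to a continuous path. The limit of \eqref{one} is the weak form of \eqref{pde}. Since the original subsequence was arbitrary, tightness follows too. \qed

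\subsection{Absence of gelation}

For the rest of the section, the initial particles are independent as in Theorem \ref{main}. Given $K$, call the label $a$ \emph{good} if $\mu_a\le K$ and $h_{\mu_a}(\xi_a)\le K$, and \emph{bad} otherwise. By \eqref{mass}, the number
\[
\kappa_K=L^{-1}\E\sum_{a\text{ bad}}\mu_a,
\]
which does not depend on $N$, tends to zero as $K\to\infty$. The total mass $\mm=\sum_a\mu_a$ satisfies $\mm/L\to\|k\|_1$ in $L^1(\PP)$.

\pf{Proof of Theorem \ref{nogel}.} {\bf Step 1.} Fix $K$ and $M$. Give the label $a$ the clock $A_a(t)=\int_0^td(m_a(s))\,ds$. Put $\theta_a=0$ if $a$ is good and $\theta_a=1$ if it is bad. Define
\begin{gather*}
\rho_a=\inf\{t:A_a(t)\ge\theta_a\},\qquad F_a=m_a(\rho_a),\qquad \tau_a=T\wedge\inf\{t:m_a(t)>M\},\\
\hat m_a=\max\{m_a(t):\ \rho_a\le t\le T,\ m_a(t)\le M\},
\end{gather*}
where $\max\emptyset=0$. If $A_a(\tau_a)>1$, then $\rho_a<\tau_a$, so that $m_a\le\hat m_a$ on $[0,\tau_a)$. By (A), for each $\lambda>0$ there is therefore a constant $C_\lambda$, independent of $M$, with
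\begin{equation}\label{clock}
\log(1+A_a(\tau_a))\le\lambda\hat m_a+C_\lambda .
\end{equation}
For $b\ne a$, let $\zeta_{ab}$ be the first time at which $a$ and $b$ lie in one particle. Let $E_{ab}$ be the event that $\rho_a<\zeta_{ab}\le T$ and $m_a(\zeta_{ab})\le M$. Then
\begin{equation}\label{hatm}
\hat m_a\le F_a\one\{F_a\le M\}+\sum_{b\ne a}\mu_b\one_{E_{ab}} .
\end{equation}

{\bf Step 2.} We bound the probability of $E_{ab}$ given the initial configuration; this conditioning is indicated by a subscript $0$. Let $Y_a$ be the path $x_a$ with its jumps removed, so that $|Y_a-x_a|\le NR_0\e$. Put $Y=Y_a-Y_b$, $A=A_a+A_b$ and $\tau=\tau_a\wedge\tau_b\wedge\zeta_{ab}$. Up to time $\tau$, the two coordinates of $Y$ are orthogonal continuous martingales, each with quadratic variation $2A$. The function
\[
\phi(x,s)=\int_{\e+(\theta_a-s)_+}^{2+s}p_u(x)\,du
\]
is non-negative. Since $\Delta p_u=\partial_up_u$, it satisfies
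\[
(\partial_s+\Delta)\phi\le2p_{2+s}\le(1+s)^{-1}\qquad\text{for }s\ne\theta_a .
\]
On $E_{ab}$ we have $\tau=\zeta_{ab}$, $A(\tau)\ge\theta_a$ and $|Y(\tau)|\le2NR_0\e\le\sqrt\e$. Hence, on this event,
\[
\phi(Y(\tau),A(\tau))\ge\int_\e^1\frac{e^{-1/4}}{4\pi u}\,du\ge\frac L{20}.
\]
It\^o's formula and \eqref{clock} now give
\begin{align}
\frac L{20}\PP_0(E_{ab})&\le\phi(\xi_a-\xi_b,0)+\E_0\log(1+A(\tau))\nonumber\\
&\le\int_{\theta_a}^2p_u(\xi_a-\xi_b)\,du+\lambda\E_0(\hat m_a+\hat m_b)+2C_\lambda .\label{pair}
\end{align}
If $a$ is bad, the last integral is at most $1$. On the event that $a$ is good, $\xi_a$ has density at most $K^2/Z$, independently of $(\xi_b,\mu_b)$. So the product of this integral with $\mu_a\mu_b$ has expectation at most $C_K$.

{\bf Step 3.} Let $\Omega=\{\mm\le2\|k\|_1L\}$ and $\Sigma(M)=L^{-1}\E[\one_\Omega\sum_a\mu_a\hat m_a]$, which is finite. Multiply \eqref{hatm} by $L^{-1}\mu_a\one_\Omega$, sum over $a$, and use \eqref{pair}. Since $F_a\le K$ for good $a$, we get
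\[
\Sigma(M)\le L^{-1}\E\sum_{a\text{ bad}}\mu_aF_a\one\{F_a\le M\}+C_{K,\lambda}+80\lambda\|k\|_1\Sigma(M).
\]
Choose $\lambda=1/(160\|k\|_1)$, so that the last term is $\Sigma(M)/2$.

A good label with $M/2<m_a(T)\le M$ has $\hat m_a>M/2$. We sum over $M=2M_0,4M_0,\dots$, and use that $\sum_MF\one\{F\le M\}/M\le2$ for every $F$. This yields
\[
L^{-1}\E\Big[\one_\Omega\sum_a\mu_a\one\{m_a(T)>M_0\}\Big]\le\kappa_K+\sum_M\frac{2\Sigma(M)}M\le9\kappa_K+\frac{C_K}{M_0}.
\]
Also $L^{-1}\E[\mm\one_{\Omega^c}]\to0$. Let $N$, then $M_0$, then $K$ tend to infinity. \qed

\subsection{Proof of Theorem \ref{main}}

We need a bound on the first collision of a single particle.

\begin{lemma}\label{sweep}
Let $S\subseteq\N$ and $b=\sup_{m\in S}\beta(n,m)/m$. To a configuration of at most $ZL$ particles, of total mass at most $\mm$, add a particle of mass $n$ at $x$. Let $P(x)$ be the probability that this particle collides within time $t$, with a partner whose mass lies in $S$. Then
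\[
\int P(x)\,dx\le C(bt\,\mm+1)/L .
\]
\end{lemma}

\pf{Proof.} Decouple the added particle from the others. With $D_m=d(n)+d(m)$, formula \eqref{beta} gives $\min\{\alpha(n,m),D_m\}\le2\beta(n,m)\le2bm$ for $m\in S$.

For partners with $\alpha(n,m)\le2bm$, bound the probability by the expected time integral of the collision rate. The integral of this bound over $x$ is at most $2bt\mm/L$.

The other partners have $D_m\le2bm$. Cut the lifetime in $[0,t]$ of each of them into consecutive intervals of length $1/(LD_m)$, the last possibly shorter. There are at most $2ZL+2Lbt\mm$ intervals in all. Each begins at a stopping time, and during it the displacement from the added particle is a Brownian motion with generator $D_m\Delta$. By Lemma \ref{saus} with $a=1/L$, the set of $x$ for which the pair comes within distance $R_0\e$ in a given interval has conditional expected area at most $CL^{-2}$. Summing over the intervals completes the proof. \qed

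We now check \eqref{E1}. A particle with $r$ labels is formed by $r-1$ collisions, so $\cC(t)$ is at most the number of initial particles that have collided by time $t$. The bad ones number at most $\kappa_KL$ in expectation. A good one has mass at most $K$ and a position of bounded density, independently of the others, so Lemma \ref{sweep} applies to it. Under (B), the choice $S=\N$ gives
\[
L^{-1}\E\,\cC(t)\le\kappa_K+C_K(t+L^{-1}).
\]
Under (A), the choice $S=\{1,\dots,M\}$ gives, for $t\le1$,
\[
L^{-1}\E\,\cC(t)\le\kappa_K+C_{K,M}(t+L^{-1})+L^{-1}\E\,\#\{a:m_a(1)>M\}.
\]
In view of Theorem \ref{nogel}, \eqref{E1} follows in both cases.

Under (A), condition \eqref{E2} follows from Theorem \ref{nogel}, because $\cC_{n,M}(T)\le\#\{a:m_a(T)>M\}$. Under (B), apply Lemma \ref{sweep} with $S=\{m:m>M\}$ to each particle $i$ of mass $n$ at time $\sigma_i(s)$, and sum over $i$ by Lemma \ref{corr}. We obtain
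\[
L^{-1}\E\,\cC_{n,M}(T)\le L^{-1}\E\,\cC(s)+C_s\Big(\sup_{m>M}\frac{\beta(n,m)}m+L^{-1}\Big).
\]
Letting $N\to\infty$, $M\to\infty$ and $s\to0$ gives \eqref{E2}. Theorem \ref{limit} now applies.

It remains to prove conservation of mass under (A). In the notation of the proof of Theorem \ref{nogel}, $\E_0|Y_a(\tau_a)-\xi_a|^2\le4T\max_{n\le M}d(n)$. So, for fixed $M$, the expectation of $L^{-1}\sum_a\mu_a\one\{m_a(T)\le M,\ |x_a(T)|>R\}$ tends to zero as $R\to\infty$, uniformly in large $N$. Together with Theorem \ref{nogel}, this shows that $\sum_nn\|f_n(T)\|_1$ has expectation at least $\|k\|_1$ under any limit point. The mass of a weak solution is non-increasing, and $T$ is arbitrary. Hence the mass is almost surely constant. \qed

\section{Potential theory and uniqueness}\label{secpot}

The usual $L^1$ comparison of two solutions requires a pointwise bound on $\sum_m\beta(n,m)f_m$, which we do not have. We use instead that $\partial_t+d(n)\Delta$, applied to a logarithmic potential of $f_m$, produces the term $-(d(n)+d(m))f_m$. By \eqref{cap}, this term dominates a multiple of the collision rate. We therefore build the potential into the weight of the $L^1$ norm.

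We assume the hypotheses of Theorem \ref{unique}, with $p<\infty$ as we may, and we fix $T$.

\subsection{Preliminary bounds}

Every weak solution satisfies
\begin{equation}\label{lp}
\|f_n(t)\|_p\le C_n,\qquad\|f_n(t)\|_\infty\le C_nt^{-1/p}\qquad(0<t\le T).
\end{equation}
Indeed, these bounds for masses below $n$ give $\|Q_n^+(s)\|_p\le Cs^{-1/p}$. They then follow for $n$ by dropping $Q_n^-$ from \eqref{mild} and using $\|p_t*\phi\|_\infty\le Ct^{-1/p}\|\phi\|_p$.

A non-negative concave function on $[0,\infty)$ is non-decreasing and subadditive. We need a concave $w$ such that
\[
\psi(n)\le w(n)\le Cn\quad(n\in\N),\qquad \psi(n)/w(n)\to0,\qquad\sum_nw(n)\psi(n)\|h_n\|_1<\infty .
\]
Take $w=\psi+\sum_jw_j$, with $w_j(n)=\min\{\psi(n),n\psi(M_j)/M_j\}$. By \eqref{moment} and dominated convergence, we may choose $M_j$ so large that $\psi(M_j)/M_j\le2^{-j}$ and $\sum_nw_j(n)\psi(n)\|h_n\|_1\le2^{-j}$. As $w_j=\psi$ beyond $M_j$, the three properties hold. Since $\psi(m+l)-\psi(m)\le\min\{\psi(l),l\psi(m)/m\}$, we also have
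\begin{equation}\label{omega}
\omega(m):=\frac{\psi(m)}{w(m)}+\sup_{l\ge1}\frac{\psi(m+l)-\psi(m)}{w(l)}\longrightarrow0\qquad(m\to\infty).
\end{equation}

For $a\ge0$, let $G^a=\int_0^\infty\exp(-e^{-a}s)\,p_s\,ds$. This positive kernel lies in $L^r$ for all $1\le r<\infty$. It satisfies
\begin{equation}\label{green}
\Delta G^a=e^{-a}G^a-\delta_0,\qquad0\le G^b-G^a\le b-a\quad(a\le b),
\end{equation}
where the last inequality follows from $p_s\le1/s$ and Frullani's integral.

\begin{lemma}\label{kato}
Let $\phi$ be the mild solution of $\partial_t\phi=c\Delta\phi+F$, where $c>0$ and $\phi(0)$ and $F$ are integrable. Let $U\ge0$ be bounded and differ by a constant from an element of $W^{1,1}(0,T;L^1)$. Suppose that $(\partial_t+c\Delta)U\le R$ with $R\in L^1(0,T;L^\infty)$. Then
\[
\int|\phi(t)|U(t)\,dx\le\int|\phi(0)|U(0)\,dx+\int_0^t\!\!\int\big(|\phi|R+UF\operatorname{sgn}\phi\big)\,dx\,ds .
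\]
\end{lemma}

\pf{Proof.} Test Kato's inequality $\partial_t|\phi|\le c\Delta|\phi|+F\operatorname{sgn}\phi$ against $p_\sigma*U$. This function has bounded spatial derivatives, and its time derivative lies in $L^1(0,T;L^\infty)$. We obtain the claim with $p_\sigma*U$ and $p_\sigma*R$ in place of $U$ and $R$. Let $\sigma\to0$ and use dominated convergence. \qed

\subsection{The potential of a solution}

For a weak solution $f$ and $K\in\N$, define
\[
U_n^K=\sum_{m\le K}w(m)\,G^{\psi(n+m)}*f_m,\qquad S_n^K=\sum_{m\le K}w(m)(d(n)+d(m))f_m .
\]

\begin{lemma}\label{pot}
There are a constant $C$ and a non-negative $\gamma\in L^1(0,T)$, both independent of $n,m,K$, such that, on $[0,T]$,
\begin{gather}
(\partial_t+d(n)\Delta)U_n^K\le-S_n^K+2U_n^K+\gamma(t),\label{U1}\\
0\le U_n^K\le C\psi(n),\qquad U_{n+m}^K-U_n^K\le C\big(\psi(n+m)-\psi(n)\big).\label{U2}
\end{gather}
Moreover,
\begin{equation}\label{U3}
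\sum_{n,m}w(n)w(m)(d(n)+d(m))\int_0^T\!\!\int f_nf_m\,dx\,dt<\infty .
\end{equation}
\end{lemma}

\pf{Proof.} {\bf Step 1.} Fix $n$ and put $\Phi_m=\one\{m\le K\}w(m)G^{\psi(n+m)}$. For any finitely supported sequence $(c_m)$,
\[
\sum_mc_mQ_m=\frac12\sum_{m,l}\beta(m,l)f_mf_l\,(c_{m+l}-c_m-c_l).
\]
If $m+l>K$, then $\Phi_{m+l}-\Phi_m-\Phi_l\le0$. Otherwise, write $w(m+l)=w(m)+w'$ with $0\le w'\le w(l)$. By \eqref{green} and the concavity of $\psi$,
\begin{align*}
\Phi_{m+l}-\Phi_m-\Phi_l&\le w(m)\big(G^{\psi(n+m+l)}-G^{\psi(n+m)}\big)+w'\big(G^{\psi(n+m+l)}-G^{\psi(n+l)}\big)\\
&\le w(m)\big(\psi(m+l)-\psi(m)\big)+w(l)\psi(m)\\
&\le\omega(m)w(m)w(l).
\end{align*}
We use this with $m$ the larger of the two masses, and obtain the pointwise bound
\begin{equation}\label{gam}
\sum_{m\le K}w(m)G^{\psi(n+m)}*Q_m\le\gamma_K(t):=\sum_{l\le m\le K}\omega(m)w(m)w(l)\beta(m,l)\int f_mf_l\,dx .
\end{equation}
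By \eqref{pde} and \eqref{green}, $\partial_t(G^a*f_m)=d(m)(e^{-a}G^a*f_m-f_m)+G^a*Q_m$. Since $d(n),d(m)\le e^{\psi(n+m)}$, it follows that
\begin{equation}\label{UK}
\partial_tU_n^K\le U_n^K+\gamma_K,\qquad(\partial_t+d(n)\Delta)U_n^K\le-S_n^K+2U_n^K+\gamma_K .
\end{equation}
At time zero,
\begin{equation}\label{U0}
U_n^K(0)\le C\|G^0\|_{p/(p-1)}\|k\|_p+\sum_mw(m)(\psi(n)+\psi(m))\|h_m\|_1\le C\psi(n).
\end{equation}

{\bf Step 2.} We bound $\gamma_K$ uniformly in $K$. Set
\[
\mathcal E=\sum_{n\le K}w(n)\int f_nU_n^K\,dx,\qquad\mathcal D=\sum_{n\le K}w(n)\int f_nS_n^K\,dx .
\]
Since mass does not increase, $\sum_nw(n)\|f_n(t)\|_1$ is bounded by a constant $C_0$. By \eqref{lp} and \eqref{UK}, Lemma \ref{kato} applies with $\phi=f_n$ and $U=U_n^K$. The symmetry of the kernels and \eqref{gam} give $\sum_{n\le K}w(n)\int U_n^KQ_n\,dx\le C_0\gamma_K$. Therefore
\[
\mathcal E(t)+\int_0^t\mathcal D\,ds\le\mathcal E(0)+\int_0^t(2\mathcal E+2C_0\gamma_K)\,ds,
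\]
where every term is finite, and $\mathcal E(0)\le C$ by \eqref{U0}. For each $M$, \eqref{cap} gives
\[
\gamma_K\le2\pi\sup_{m>M}\omega(m)\,\mathcal D+C_M\sum_{m\le M}\|Q_m^-\|_1 .
\]
By \eqref{omega}, we may choose $M$ so that the coefficient of $\mathcal D$ here is at most $1/(4C_0)$. Gronwall's inequality then bounds $\mathcal E$, $\int_0^T\mathcal D$ and $\int_0^T\gamma_K$ independently of $K$. This proves \eqref{U3}, and also \eqref{U1} with $\gamma=\sup_K\gamma_K$. The first part of \eqref{U2} follows from \eqref{UK} and \eqref{U0}. The second follows from \eqref{green}, the concavity of $\psi$ and the bound $C_0$. \qed

\subsection{Comparing two solutions}

\pf{Proof of Theorem \ref{unique}.} Condition (A) holds, so Theorem \ref{main} supplies a weak solution that conserves mass. Let $f$ and $\tilde f$ be any two weak solutions, and put $\phi=f-\tilde f$ and $\bar f=(f+\tilde f)/2$. We now write $U_n^K$, $S_n^K$ and $\gamma$ for the averages of the corresponding objects for $f$ and $\tilde f$. These still satisfy \eqref{U1} and \eqref{U2}. Let $U_n=\sup_KU_n^K$ and, for an integer $M$ to be chosen, set
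\[
W_n=(n\wedge M)\big(\psi(n)+U_n\big),\qquad\mathcal W(t)=\sum_n\int W_n|\phi_n|\,dx .
\]
Then $1\le W_n\le CM\psi(n)$, and $\mathcal W$ is bounded on $[0,T]$. From $f_nf_m-\tilde f_n\tilde f_m=\phi_n\bar f_m+\bar f_n\phi_m$ we obtain
\[
\sum_nW_n\big(Q_n(f)-Q_n(\tilde f)\big)\operatorname{sgn}\phi_n\le\sum_{n,m}\beta(n,m)|\phi_n|\bar f_m\,(W_{n+m}-W_n+W_m).
\]
To justify the rearrangement, write the left side as a sum over pairs $(n,m)$, which converges absolutely in $L^1(\R^2\times(0,T))$ by \eqref{U3}, and estimate each pair separately. The terms on the right are non-negative.

Apply Lemma \ref{kato} to $\phi_n$ and $(n\wedge M)(\psi(n)+U_n^K)$. Let $K\to\infty$, by monotone convergence for $S_n^K$ and dominated convergence for the other terms, and then sum over $n$. The terms arising from $S_n^K$ have a finite sum, because all the others do. Using \eqref{cap}, we arrive at
\[
\mathcal W(t)\le\int_0^t\Big[(2+\gamma)\mathcal W+\sum_{n,m}\beta(n,m)\int|\phi_n|\bar f_m\Theta_{n,m}\,dx\Big]ds,
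\]
where
\[
\Theta_{n,m}=W_{n+m}-W_n+W_m-\frac1{2\pi}(n\wedge M)w(m).
\]

We claim that, for large $M$, we have $\Theta_{n,m}\le0$ for all but finitely many pairs. If $n\ge M$, then \eqref{U2} gives
\[
\frac{W_{n+m}-W_n+W_m}{Mw(m)}\le C\omega(n)+C\,\frac{m\wedge M}M\cdot\frac{\psi(m)}{w(m)} .
\]
Since $\omega$ and $\psi/w$ tend to zero, we can fix $M$ so that the right side is at most $1/2\pi$ for all $n\ge M$ and all $m$. If $n<M$, then $W_{n+m}+W_m\le CM(\psi(M)+\psi(m))$, which is at most $w(m)/2\pi$ for large $m$. This proves the claim.

For the exceptional pairs $\Theta_{n,m}$ is bounded, and we use \eqref{lp}. Thus
\[
\mathcal W(t)\le C\int_0^t\big(1+\gamma(s)+s^{-1/p}\big)\mathcal W(s)\,ds,
\]
and Gronwall's inequality gives $\mathcal W=0$. \qed

\pf{Proof of Corollary \ref{cor}.} By Theorems \ref{main} and \ref{unique}, $g$ converges in probability, uniformly on $[0,T]$, to the path given by $f$. This proves the claim for $J$ of compact support. Let $\chi_R\uparrow1$ be continuous non-negative functions of compact support on $\R^2\times\N$. Then
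\[
\int n(1-\chi_R)\,dg(t)=\frac\mm L-\int n\chi_R\,dg(t)\longrightarrow\|k\|_1-\sum_nn\int\chi_Rf_n(t)\,dx,
\]
uniformly on $[0,T]$ and in $L^1(\PP)$. By conservation of mass and Dini's theorem, the limit tends to zero uniformly on $[0,T]$ as $R\to\infty$. The general case follows. \qed

\section{Two counterexamples}\label{secex}

In both examples we prescribe a kernel $\beta$ satisfying \eqref{cap}, and let \eqref{beta} determine $\alpha$.

\subsection{Exponential diffusion rates}

\pf{Proof of Theorem \ref{sharp}(i).} Choose $c>0$ with $d(n)\ge e^{cn}$ for all large $n$. Let $\beta(1,n)=\beta(n,1)=d(n)$ for all $n$, and let $\beta=0$ otherwise. Let $h_1=h$ be smooth and radial, with support a disc $B$, with $0\le h\le1$, and with $Z=\int h\ge24\pi/c$. Put
\[
\kappa=\frac13\min_{y\in B}\int_0^1(p_u*h)(y)\,du>0 .
\]
Since $\int_0^1\|p_u\|_2\,du<1$, we have $\kappa<\|h\|_2$. Suppose that $f$ is a weak solution on some interval. By \eqref{mild}, $0\le f_1\le1$, and there is $t_0\in(0,1]$ such that $\|f_1(t)-h\|_2\le\kappa$ for $t\le t_0$.

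{\bf Step 1.} Let $(X_t,n_t)$ be the Markov process in which $X$ has generator $d(n)\Delta$ and $n$ increases by one at rate $d(n)f_1(X_t,t)$. We set $n_t=\infty$ after an explosion. For $n\ge2$ we have $Q_n^-=Q_{n+1}^+=d(n)f_1f_n$. Iterating the Feynman--Kac formula therefore gives, for $M\ge2$,
\[
\int_0^{t_0}\!\!\int Q_M^+(x,s)\,\E_{x,M,s}[n_{t_0}-M]\,dx\,ds=\sum_{n\ge M}\int_0^{t_0}\!\!\int d(n)f_1f_n\,dx\,dt\le Z .
\]
The last bound holds because the sum is at most $\iint Q_1^-$. For $t\le t_0$, the function $f_1(t)$ is positive on a subset of $B$ of positive measure. By the Feynman--Kac formula and induction, $f_n(t)>0$ for $n\ge2$ and $0<t\le t_0$. So for every $M\ge2$ there are $x\in B$ and $s\le t_0/2$ with $\E_{x,M,s}\,n_{t_0}<\infty$. We take $M$ large and start the process from such a point.

{\bf Step 2.} Call an interval on which $n_t$ is constant a stage. We claim that the integral of $d(n_t)(h-f_1)_+(X_t,t)$ over the part of a stage before $t_0$ has conditional expectation at most $1$, given the start of the stage.

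After time is rescaled by $d(n)$, a stage is a Brownian motion with generator $\Delta$, killed at a rate $r(\cdot,u)\in[0,1]$ with $\|r(\cdot,u)-h\|_2\le\kappa$. (Beyond $t_0$ we put $r=h$.) The function $(h-r)_+$ vanishes outside $B$. Cover the visits to $B$ by successive time intervals of length one, each beginning in $B$. On each interval, the expected integral of $|h-r|$ along the unkilled path is at most $\kappa\int_0^1\|p_u\|_2\,du\le\kappa$. The expected integral of $r$ is thus at least $2\kappa$, and the probability of killing is at least $\kappa$. So the expected number of intervals begun before the killing is at most $1/\kappa$, which proves the claim.

By time $t\le t_0$, exactly $n_t-M+1$ stages have begun. Also $\E\int_s^td(n_u)f_1(X_u,u)\,du=\E\,n_t-M$. Consequently,
\begin{equation}\label{occ}
\E\int_s^td(n_u)h(X_u)\,du\le2\,\E\,n_t .
\end{equation}

{\bf Step 3.} Let $\Lambda=\frac1{2\pi}\log|\cdot|*h+C_1$, with $C_1\ge0$ so large that $\Lambda\ge0$. Then $\Delta\Lambda=h$, and $\Lambda(y)\ge\frac Z{2\pi}\log|y|$ by Newton's theorem. It\^o's formula, Fatou's lemma and \eqref{occ} give
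\[
\E\Lambda(X_t)\le\max_B\Lambda+2\,\E\,n_t .
\]
On the other hand, $\Lambda(X_t)\ge3n_t$ whenever $|X_t|\ge e^{cn_t/4}$. The expected time before $t_0$ at which $n_t=n$ and $|X_t|<e^{cn/4}$ is at most
\[
\int_0^1\min\Big\{1,\frac{e^{cn/2}}{4d(n)u}\Big\}du\le\int_0^1\Big(\frac{e^{cn/2}}{4d(n)u}\Big)^{1/2}du\le e^{-cn/4}.
\]
It follows that
\[
3\int_s^{t_0}\E\,n_t\,dt\le\max_B\Lambda+2\int_s^{t_0}\E\,n_t\,dt+3\sum_nne^{-cn/4}.
\]
The integral is finite by Step 1, so it is bounded by a constant independent of $M$. But it is at least $Mt_0/2$. This is a contradiction for large $M$. \qed

\subsection{Data that are merely integrable}

Let $d\equiv1$, and let $\pi_1<\pi_2<\cdots$ be the primes. Put $a_0=0$ and, for $l\ge1$,
\[
a_l=\pi_1\pi_2\cdots\pi_{l+2}/\pi_l,\qquad I_l=\{a_l+ja_{l-1}:j\ge0\}.
\]
The prime $\pi_l$ divides no element of $I_l$. It divides every element of $I_{l-1}$ (for $l\ge2$), and every element of $I_j$ for $j\ge l+2$. So the sets $I_l$ are disjoint. Let $\beta(n,m)=1$ if, for some $l\ge1$, one of $n,m$ equals $a_l$ and the other lies in $I_{l+1}$. Let $\beta=0$ otherwise. A particle of class $I_{l+1}$ thus absorbs particles of mass $a_l$ and stays in its class, and no collision creates a particle of mass $a_l$.

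Given numbers $z_l\in(0,1]$ with $z_1=1$, define $t_0=1/4$ and
\[
\theta_l=t_{l-1}^3/4,\qquad t_l=\theta_l\exp\big(-500/(z_{l+1}\theta_l^3)\big)\qquad(l\ge1).
\]
The data are $h_{a_l}=z_lp_{t_l}$, and $h_n=0$ for all other $n$. Fix $\chi\in C_c(\R^2)$ with $0\le\chi\le1$ and $\int(1-\chi)p_s\,dx<1/12$ for $1\le s\le2$. We first show that, for truncated data, the solution remembers the parity of the truncation.

\begin{lemma}\label{parity}
Let $K\ge2$. Alter the data by setting $h_{a_l}=0$ for $l>K$, and by replacing $t_K$ with any number in $[0,t_{K-1}]$, where $p_0=\delta_0$. For every weak solution, $\int\chi f_{a_1}(x,1)\,dx$ is greater than $2/3$ if $K$ is odd, and less than $1/3$ if $K$ is even.
\end{lemma}

\pf{Proof.} Put $u_0=0$, $u_l=f_{a_l}$, $c_l=\sum_{n\in I_l}f_n$ and $H_l(t)=z_lp_{t+t_l}$. Then $c_{K+1}=0$ and, for $l\le K$,
\[
(\partial_t-\Delta)u_l=-u_lc_{l+1}-u_lu_{l-1},\qquad(\partial_t-\Delta)c_l=-u_lc_{l+1}.
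\]
The first equation gives $u_l\le H_l$, so that $u_l\le1/t_l$ for $1\le l<K$. This bound justifies the summation over $I_l$ that yields the second. Let $e_l=\int_0^1\int u_lc_{l+1}\,dx\,dt$. Then $e_l\le1$, and $\|H_l(t)-c_l(t)\|_1\le e_l$ for $t\le1$. Note also that $\|u_l(t)\|_1$ is non-increasing. Consider the statements
\[
({\rm S}_l)\quad e_l\le t_{l-1},\qquad\qquad({\rm D}_l)\quad\|u_l(\theta_l)\|_1\le\theta_l .
\]

For $1\le l<K$, $({\rm S}_{l+1})$ implies $({\rm D}_l)$. Indeed, $({\rm S}_{l+1})$ gives
\[
\int_0^1\!\!\int u_lH_{l+1}\,dx\,dt\le e_l+e_{l+1}/t_l\le2 .
\]
Suppose that $({\rm D}_l)$ fails, and let $t\in[t_l,\theta_l]$. The mass of $H_l(t)$ outside the disc $|x|^2\le8t\log(2/\theta_l)$ is at most $\theta_l/2$, so $u_l(t)$ has mass at least $\theta_l/2$ inside it. On this disc, $H_{l+1}(t)\ge z_{l+1}\theta_l^2/(32\pi t)$. The double integral is then at least $z_{l+1}\theta_l^3\log(\theta_l/t_l)/(64\pi)=500/(64\pi)>2$, a contradiction.

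For $2\le l<K$, $({\rm D}_l)$ implies $({\rm S}_{l-1})$. Indeed, $({\rm D}_l)$ gives $\int_0^1\|u_l\|_1\,dt\le2\theta_l$, and
\[
\|c_l(t)\|_1=\|u_l(t)\|_1+\int_0^t\!\!\int u_lu_{l-1}\,dx\,ds .
\]
Thus $\int_0^1\|c_l\|_1\,dt\le4\theta_l/t_{l-1}$, and $e_{l-1}\le4\theta_l/t_{l-1}^2=t_{l-1}\le t_{l-2}$.

Since $e_K=0$, $({\rm S}_K)$ holds. If $K$ is odd we descend to $({\rm S}_1)$, so that $\|u_1(1)\|_1=1-e_1\ge3/4$. If $K$ is even we descend to $({\rm D}_1)$, so that $\|u_1(1)\|_1\le\theta_1<1/3$. As $u_1\le H_1$, the choice of $\chi$ gives the result. \qed

\pf{Proof of Theorem \ref{sharp}(ii).} Let $\mathcal A_K$ be the event that $\int\chi\,dg_{a_1}(1)>2/3$ if $K$ is odd, and that this integral is less than $1/3$ if $K$ is even. Suppose that $z_1,\dots,z_K$ have been chosen, where $K\ge2$. They determine $t_1,\dots,t_{K-1}$. We claim that, for all large $N$, we have $\PP(\mathcal A_K)\ge3/4$ for every continuation of the sequence with $\sum_{l>K}z_l\le N^{-2}$.

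If not, choose an offending continuation for each of infinitely many $N$, and pass to a subsequence along which $t_K$ converges in $[0,t_{K-1}]$. With probability at least $1-1/N$, no initial particle has mass $a_l$ with $l>K$. Condition on this event. The initial particles remain independent, and their empirical measures converge to data of the kind in Lemma \ref{parity}. Every collision now consumes an initial particle of mass $a_l$ for some $l<K$, and the positions of these particles have densities bounded uniformly in $N$. Since $\beta\le1$ and $\mm\le a_KN$, Lemma \ref{sweep} gives
\[
\E\,\cC(t)\le C(tL+1),\qquad\E\,\cC_{n,M}(T)\le C(TL/M+1)\quad(M\ge a_K).
\]
So Theorem \ref{limit} applies, and Lemma \ref{parity} shows that $\PP(\mathcal A_K)\to1$. This contradiction proves the claim.

Start with $z_1=z_2=1$ and $N_1=1$. Given $z_1,\dots,z_K$, choose $N_K>N_{K-1}$ for which the claim holds, and put $z_{K+1}=2^{-K}N_K^{-2}/a_{K+1}$. Then $\sum_la_lz_l<\infty$, and $\sum_{l>K}z_l\le N_K^{-2}$ for every $K\ge2$. For these data, $\PP(\mathcal A_K)\ge3/4$ when $N=N_K$.

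Theorem \ref{main} applies under (A). A limit point of $\mathcal P_{N_K}$ along odd $K$ gives probability at least $3/4$ to the mass-conserving solutions with $\int\chi f_{a_1}(1)\ge2/3$. A limit point along even $K$ gives probability at least $3/4$ to those with $\int\chi f_{a_1}(1)\le1/3$. The two limit points are therefore different, and solutions of both kinds exist. \qed

\end{document}
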